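\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Doubly--Periodic Minimal Surfaces with Handles\\
from Brouwer's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one elementary existence proof for all of the embedded
doubly--periodic minimal surfaces established by Rossman, Thayer and
Wohlgemuth, and we recover their two non-existence results. The tools are the
maximum principle for harmonic functions and Brouwer's fixed point theorem.
The proof also yields the surfaces $M_k^{+-}$, $k\ge2$, whose existence they
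conjectured.
\end{abstract}

\section{Introduction}

H.~Karcher \cite{K} and W.~Meeks and H.~Rosenberg \cite{MR} found embedded
doubly--periodic minimal surfaces of genus one with four parallel ends.
F.~Wei \cite{W} attached a handle to one of these, Karcher's surface $M_1$.
W.~Rossman, E.~Thayer and M.~Wohlgemuth \cite{RTW} then worked with two types
of handle, `$+$' and `$-$', and with $4k$ ends. They proved the existence of
families $M_k$ of genus one, $M_k^+$ and $M_k^-$ of genus two, and
$M_{2k+1}^{++}$, $M_{2k+1}^{--}$ and $M_1^{+-}$ of genus three, where
$k\ge1$. They showed that $M_1^{++}$ and $M_1^{--}$ do not exist, and they
conjectured that $M_k^{+-}$ exists for $k\geq2$.

Their surfaces are conjugates of Jenkins--Serrin graphs \cite{JS}, and are
embedded by Krust's theorem. The periods at the ends are controlled with
curvature estimates for stable surfaces. The periods of the handles are closed
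family by family, by identifying limits of the graphs. The hardest case,
$M_1^{+-}$, takes a degree argument and several iterated limits.

L.~Mazet and M.~Traizet \cite{MT} later saw that periods of this kind can be
built into a Dirichlet problem for maximal graphs with point singularities.
That route rests on the existence theory of Bartnik and Simon \cite{BS} and on
results about the boundary behavior of conjugate graphs. P.~Connor and
M.~Weber \cite{CW} obtained surfaces of every genus near a degenerate limit,
by opening nodes. Another family of genus three is constructed in \cite{CFMS}
from the Poincar\'e--Miranda theorem and estimates of elliptic integrals.

Here we treat all of the families of \cite{RTW} together, without solving any
nonlinear differential equation and without estimating any period integral.
Theorems \ref{thm:main} and \ref{thm:same} contain Theorems 4.1, 5.1, 6.1,
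7.1, 8.1 and 9.1 of \cite{RTW}, as well as Conjecture 9.1 (in the numbering of
the arXiv version). We know of no earlier proof of the conjecture.

Several ingredients are borrowed. Weierstrass data of Schwarz--Christoffel
type on a strip were used by S.~Fujimori and M.~Weber \cite{FW} for
triply--periodic surfaces. We apply Brouwer's theorem in the form given by
Hartman and Stampacchia \cite{HS}, much as it is applied to find equilibrium
prices in economics. The obstruction to $M_1^{++}$ and $M_1^{--}$ is the one
discovered in \cite{RTW}. What we add is a compact convex set of parameters on
whose boundary the maximum principle does all of the work.

\section{Outline of the construction}\label{sec:outline}

The surfaces of \cite{RTW} have symmetry planes in three perpendicular
directions, which cut a fundamental piece into eight congruent parts. We call
one such part an \emph{eighth}. It is a properly embedded minimal disk in a
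box
\[
  [0,L]\times[H_-,H_+]\times[0,\infty),
\]
and it meets the faces of the box orthogonally, exactly along its boundary. It
has $k$ ends, each smoothly asymptotic to a half--strip
$\{x_1=\mathrm{const}\}$ of the box. The faces $x_2=H_+$ and $x_2=H_-$ will be
called \emph{high} and \emph{low}. In cyclic order, the boundary consists of
\begin{itemize}
\item unbounded curves $A_0,\dots,A_k$, separated by the ends and lying
      alternately in the high and the low face;
\item a curve in the face $x_1=L$;
\item possibly a \emph{handle curve} $A_Q$, in the high or the low face;
\item a curve in the floor $x_3=0$;
\item possibly a handle curve $A_P$, in the high or the low face;
\item a curve in the face $x_1=0$.
\end{itemize}

\noindent{\bf Remark on notation:} {\em The handle at $P$ has type
$\alpha=-$ if $A_P$ lies in the same face as $A_0$, and type $\alpha=+$ if it
lies in the opposite face. The type $\beta$ of the handle at $Q$ is defined by
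comparing $A_Q$ with $A_k$. A missing handle has type $\emptyset$, which is
left out of superscripts. The surface generated from the eighth by reflections
is denoted by $M_k^{\alpha\beta}$. Genus and ends are counted modulo the
translations generated by these reflections.}

\medskip
We parametrize the eighth by a rectangle whose horizontal coordinate is $x_1$.
The argument of the Gauss map is then a harmonic function with step boundary
values, and the only unknowns are the lengths of the steps. The period problem
asks that the curves $A_j$ meant for the high face share one value of $x_2$,
and likewise for the low face. Brouwer's theorem gives lengths for which this
holds on all steps of positive length, while any step of length zero is at
least as far out as the others. The maximum principle and a count of jumps
then show that no step has length zero.

\section{Background results}

\noindent{\bf Weierstrass representation:} Let $w=\rho+i\theta$ be holomorphic
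in $\zeta=\xi+i\eta$ on a simply connected domain. Then
\begin{equation}\label{eq:W}
  X=(x_1,x_2,x_3)=\Re\int\bigl(1,\,-\sinh w,\,-i\cosh w\bigr)\,d\zeta
\end{equation}
is a conformal minimal immersion with metric $\cosh^2\!\rho\,|d\zeta|^2$.
These are the usual formulas, with the $x_1$-axis as the distinguished axis
and $g=e^w$ as the Gauss map.

\begin{theorem}[Schwarz reflection]\label{thm:schwarz}
A harmonic function that vanishes on a boundary segment extends across it by
odd reflection, and one with zero normal derivative extends by even
reflection. Consequently a minimal surface that meets a plane orthogonally
along its boundary is continued by its mirror image, and a complete connected
minimal surface that contains a segment is invariant under the half--turn
about it.
\end{theorem}

\begin{theorem}[Maximum principle, {\cite[Chapter I]{GM}}]\label{thm:max}
Let $f$ be a bounded harmonic function on a bounded plane domain. If
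$\limsup f\le C$ at all but finitely many boundary points, then $f\le C$, and
$f<C$ unless $f$ is constant.
\end{theorem}

\begin{theorem}[Hartman--Stampacchia \cite{HS}]\label{thm:HS}
Let $K\subset\R^n$ be nonempty, compact and convex, and let $V:K\to\R^n$ be
continuous. Then some $\ell\in K$ satisfies
$V(\ell)\cdot(\ell'-\ell)\ge0$ for all $\ell'\in K$.
\end{theorem}

\noindent Indeed, any fixed point of the map sending $\ell$ to the point of
$K$ nearest to $\ell-V(\ell)$ will do, and Brouwer's theorem provides one.

\section{The Candidates}\label{sec:cand}

Fix $k\ge1$, the types $\alpha,\beta$, and a number $T>0$, which will be the
parameter of the family. Let $J$ consist of $0,\dots,k$ and of those letters
$P,Q$ at which there is a handle. Put $\sigma_j=1$ if $A_j$ is meant for the
high face and $\sigma_j=-1$ otherwise. Thus $\sigma_j=(-1)^j$ for
$0\le j\le k$, while $\sigma_P=-\alpha\sigma_0$ and $\sigma_Q=-\beta\sigma_k$.
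Our parameter set is the nonempty compact polytope
\[
  K=\Bigl\{\ell\in[0,\infty)^J:\ \sum_{\sigma_j=1}\ell_j
  =\sum_{\sigma_j=-1}\ell_j=1,\quad \ell_P+\ell_Q\le1\Bigr\},
\]
where the length of a missing handle is read as $0$.

Given $\ell\in K$, let $L=\ell_0+\dots+\ell_k=2-\ell_P-\ell_Q$ and
$R=[0,L]\times[0,T]$. Divide the top edge of $R$, from left to right, into
closed arcs $I_0,\dots,I_k$ of lengths $\ell_0,\dots,\ell_k$. Divide the
bottom edge into closed arcs $I_P$, $F$, $I_Q$ of lengths $\ell_P$,
$2(1-\ell_P-\ell_Q)$, $\ell_Q$. Prescribe the values
\[
  \sigma_j\frac\pi2\ \text{ on } I_j\ \ (0\le j\le k),\qquad
  -\sigma_j\frac\pi2\ \text{ on } I_j\ \ (j=P,Q),\qquad
  0\ \text{ on } F
\]
(see Figure \ref{fig:R}), and extend them evenly across the lines $\xi=0$ and
$\xi=L$. Let $\theta$ be the bounded harmonic function on the strip $0<\eta<T$
with these boundary values. It is even about both lines, and
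$|\theta|\le\pi/2$.

\begin{figure}[ht]
\begin{center}
\begin{picture}(300,100)(0,-15)
\put(0,0){\line(1,0){300}}\put(0,70){\line(1,0){300}}
\put(0,0){\line(0,1){70}}\put(300,0){\line(0,1){70}}
\put(90,70){\circle*{4}}\put(225,70){\circle*{4}}
\put(70,-3){\line(0,1){6}}\put(260,-3){\line(0,1){6}}
\put(45,79){\makebox(0,0){$I_0$}}\put(157,79){\makebox(0,0){$I_1$}}
\put(262,79){\makebox(0,0){$I_2$}}
\put(45,60){\makebox(0,0){$\pi/2$}}\put(157,60){\makebox(0,0){$-\pi/2$}}
\put(262,60){\makebox(0,0){$\pi/2$}}
\put(35,-10){\makebox(0,0){$I_P$}}\put(165,-10){\makebox(0,0){$F$}}
\put(280,-10){\makebox(0,0){$I_Q$}}
\put(35,10){\makebox(0,0){$\pi/2$}}\put(165,10){\makebox(0,0){$0$}}
\put(280,10){\makebox(0,0){$-\pi/2$}}
\end{picture}
\end{center}
\caption{The boundary values of $\theta$ for $M_2^{+-}$. The dots are the
ends.}\label{fig:R}
\end{figure}

Choose $\rho$ so that $w=\rho+i\theta$ is holomorphic and $\rho(iT/2)=0$. Then
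\begin{equation}\label{eq:sides}
  \rho=0\quad\text{on both vertical sides of } R.
\end{equation}
To see this, note that $\rho_\eta=-\theta_\xi=0$ on the sides. The integral
$\int_0^L\theta\,d\xi$ is therefore an affine function of $\eta$. Its values
at $\eta=T$ and $\eta=0$ differ by $\frac\pi2\sum_{j\in J}\sigma_j\ell_j=0$,
so it is constant. Hence
$\rho(L+i\eta)-\rho(i\eta)=\int_0^L\theta_\eta\,d\xi=0$.

Define $X$ by \eqref{eq:W}, with $x_1=\xi$ and with $x_2=0$ at the center of
$R$. We also use the function $u=\Re\int\cosh w\,d\zeta$. Written out,
\begin{equation}\label{eq:d}
\begin{aligned}
  dx_2&=-\sinh\rho\cos\theta\,d\xi+\cosh\rho\sin\theta\,d\eta,\\
  dx_3&=\phantom{-}\sinh\rho\sin\theta\,d\xi+\cosh\rho\cos\theta\,d\eta,\\
  du  &=\phantom{-}\cosh\rho\cos\theta\,d\xi-\sinh\rho\sin\theta\,d\eta.
\end{aligned}
\end{equation}
So $x_1$ is constant on each side, $x_2$ is constant on each $I_j$, and $x_3$
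is constant on $F$. In each case the other two coordinates have zero normal
derivative. When $\ell_j>0$, we write $h_j$ for the value of $x_2$ on $I_j$.

Call a point of $\partial R$ a \emph{break} if the boundary values of $\theta$
jump there. The corners are never breaks, because the values were extended
evenly. By reflection, $w$ is holomorphic at every other point of $R$. At a
break $c$ where the jump is $\pm\nu\pi$, the same holds after subtracting one
of $\pm\nu\log(\zeta-c)$. There are two cases.
\begin{itemize}
\item \emph{The jump is $\pm\pi/2$.} Then $g$ is $(\zeta-c)^{\pm1/2}$ times a
holomorphic function without zeros. In the coordinate $\sqrt{\zeta-c}$, the
forms $d\zeta$, $g\,d\zeta$ and $d\zeta/g$ are holomorphic and do not all
vanish. So $X$ is an immersion there, with a right--angled corner.
\item \emph{The jump is $\pm\pi$.} Then $g$ has a simple zero or pole at $c$,
and is imaginary along the edge. So $\cosh w$ and $\sinh w$ have simple poles
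whose residues are imaginary and agree up to sign. Modulo functions that are
smooth at $c$, we get
\begin{equation}\label{eq:end}
  u\equiv-a\arg(\zeta-c),\qquad x_2\equiv\pm a\arg(\zeta-c),\qquad
  x_3\equiv a\log|\zeta-c|
\end{equation}
for some real $a\ne0$.
\end{itemize}

The next lemma is all that the period problem requires. It holds on the whole
of $K$, even where some arcs have shrunk to points.

\begin{lemma}\label{lem:basic}
For every $\ell\in K$ the following hold.
\begin{enumerate}
\item[(a)] The function $x_2$ is not constant. Its supremum is $h_j$ for some
$j$ with $\ell_j>0$ and $\sigma_j=1$, and its infimum is $h_j$ for some $j$
with $\ell_j>0$ and $\sigma_j=-1$. Neither value is attained outside the arcs
$I_j$ of positive length.
\item[(b)] The number $W=u(L+i\eta)-u(i\eta)$ does not depend on $\eta$, and
it bounds the total variation of $x_2$ along every horizontal segment of $R$.
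It equals the sum of the absolute jumps of $x_2$ along the top edge. If $F$
has length zero, the same is true of the bottom edge.
\item[(c)] If $\ell^n\to\ell$, then the corresponding numbers $W$ converge.
The functions $x_2$ converge locally uniformly in the open strip, and
uniformly near each interior point of a top arc of positive length. Moreover,
$|x_2|$ has a bound that is independent of $\ell$.
\end{enumerate}
\end{lemma}

\noindent The short verification is given in the appendix.

\section{The Examples $M_k^{\alpha\beta}$}

Throughout this section we exclude the two cases $k=1$,
$\alpha=\beta\ne\emptyset$. We first close the periods of the ends and of the
handles, all in one step.

\begin{proposition}\label{prop:period}
For every $T>0$ there are $\ell\in K$ and numbers $H_-<H_+$ such that $F$ and
all of the arcs $I_j$, $j\in J$, have positive length, and
$h_j=H_{\sigma_j}$ for all $j\in J$.
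\end{proposition}

\begin{proof}
The heights $h_j$ are undefined on part of $K$, so we sample $x_2$ slightly
inside the strip. Let $0<\epsilon<T/2$. For $0\le j\le k$, let $z_j$ be the
point at distance $\epsilon$ below the midpoint of $I_j$. Let $z_P=i\epsilon$
and $z_Q=L+i\epsilon$. By Lemma \ref{lem:basic}(c), the vector fields
\[
  V^\epsilon(\ell)=\bigl(\sigma_j\,x_2(z_j)\bigr)_{j\in J}
\]
are continuous on $K$ and uniformly bounded. Let $\ell^\epsilon$ be the point
that Theorem \ref{thm:HS} gives for $V^\epsilon$. Along a sequence
$\epsilon\to0$ we have $\ell^\epsilon\to\ell$ and
$V^\epsilon(\ell^\epsilon)\to v$. From now on $x_2$, $h_j$ and $W$ refer to
this $\ell$.

We record three properties of $v$. First,
\begin{equation}\label{eq:v}
  v_j=\sigma_jh_j\ \text{ if }\ell_j>0,\qquad
  v_P=\sigma_P\,x_2(0),\qquad v_Q=\sigma_Q\,x_2(L).
\end{equation}
For the top arcs this is Lemma \ref{lem:basic}(c). For $P$ and $Q$ it follows
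from the convergence in the open strip, since $|\partial_\eta x_2|\le1$ on the
sides by \eqref{eq:sides} and \eqref{eq:d}.

Second, $z_0,\dots,z_k$ lie in order on a horizontal segment, and their signs
alternate. Lemma \ref{lem:basic}(b) gives, in the limit,
\begin{equation}\label{eq:var}
  \sum_{j=1}^k(v_{j-1}+v_j)\le W.
\end{equation}

Third, $\ell$ minimizes the linear function $\ell'\mapsto v\cdot\ell'$ on the
polytope $K$. Let $H_+$ and $-H_-$ be Lagrange multipliers for the two
equations defining $K$, and let $\mu\ge0$ be one for the inequality
$\ell_P+\ell_Q\le1$. Put $\mu_P=\mu_Q=\mu$ and $\mu_0=\dots=\mu_k=0$. The
optimality conditions are
\begin{equation}\label{eq:kkt}
  v_j+\mu_j\ge\sigma_jH_{\sigma_j},\quad\text{with equality if }\ell_j>0,
\end{equation}
together with $\mu=0$ if $F$ has positive length. Set $d=H_+-H_-$.

\medskip\noindent{\bf Claim 1:} \emph{$H_-\le x_2\le H_+$, and $d>0$.}

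If $\ell_j>0$, then $\sigma_jh_j\le\sigma_jH_{\sigma_j}$ by \eqref{eq:v} and
\eqref{eq:kkt}. Now apply Lemma \ref{lem:basic}(a).

\medskip\noindent{\bf Claim 2:} \emph{$W\ge kd$, and all top arcs have
positive length.}

By \eqref{eq:kkt}, every term of \eqref{eq:var} is at least $d$, so $W\ge kd$.
By Claim 1, no jump of $x_2$ exceeds $d$. Lemma \ref{lem:basic}(b) then
requires at least $k$ jumps on the top edge, so none of its $k+1$ arcs is a
point.

\medskip\noindent{\bf Claim 3:} \emph{$F$ has positive length.}

Otherwise $W$ is also the sum of the absolute jumps on the bottom edge. That
edge has at most one jump, and it has one only if both handles are present and
$\sigma_P=-\sigma_Q$. Since $W\ge kd$, we must have $k=1$ and
$\sigma_P=-\sigma_Q$. This means $\alpha=\beta\neq\emptyset$, which we
excluded.

\medskip\noindent{\bf Claim 4:} \emph{The arc of each handle has positive
length.}

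Suppose that $P\in J$ and $\ell_P=0$. By Claim 3, the corner $0$ lies on no
arc $I_j$ of positive length. So $H_-<x_2(0)<H_+$, by Lemma \ref{lem:basic}(a)
and Claim 1. But $\mu=0$, so \eqref{eq:v} and \eqref{eq:kkt} say that
$x_2(0)\ge H_+$ or $x_2(0)\le H_-$, a contradiction. The same argument applies
to $Q$.

\medskip
Thus $\mu=0$ and every $\ell_j$ is positive, and \eqref{eq:kkt} reads
$h_j=H_{\sigma_j}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $\alpha,\beta\in\{+,-,\emptyset\}$, excluding $k=1$ with
$\alpha=\beta\ne\emptyset$. Let $b\in\{0,1,2\}$ be the number of handles. Then
there is a one--parameter family of complete, properly embedded,
doubly--periodic minimal surfaces $M_k^{\alpha\beta}$ of genus $1+b$ with $4k$
Scherk--type ends. It has a member for every $T>0$.
\end{theorem}

\begin{proof}
Take $\ell$ from Proposition \ref{prop:period}, and translate so that $x_3=0$
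on $F$. Let $R^*$ be $R$ without the $k$ breaks of the top edge. By Section
\ref{sec:cand}, $X$ immerses $R^*$, with $4+b$ right--angled corners.

Since $\theta$ is not constant, $|\theta|<\pi/2$ in the open strip. Hence
$\partial_\eta x_3>0$ there, by \eqref{eq:d}. As $x_1=\xi$, \emph{the map $X$
is injective.}

At a break $c$ of the top edge, $\partial_\eta x_3>0$ forces $a<0$ in
\eqref{eq:end}, so $x_3\to+\infty$. Thus $X$ is proper, and by \eqref{eq:end}
it has an end at $c$ asymptotic to the half--strip $x_1=\Re c$,
$H_-\le x_2\le H_+$.

We have $0\le x_1\le L$, with equality only on the sides. By Lemma
\ref{lem:basic}(a), $H_-\le x_2\le H_+$, with equality only on the arcs $I_j$.
The function $x_3$ attains its minimum on $R^*$, and it extends by even
reflection across the sides and the arcs $I_j$. So the minimum is attained
only on $F$. Therefore $X(R^*)$ is an eighth of the required type, with
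$A_j=X(I_j)$.

Repeated reflection in the faces tiles $\R^3$ with copies of the box. The
copies of the eighth lie in different boxes and meet only along their common
boundary curves. By Theorem \ref{thm:schwarz}, their union is a smooth,
connected, properly embedded minimal surface. Its periods are $(2L,0,0)$ and
$(0,2d,0)$.

The quotient consists of eight copies of $R^*$. Two copies meet around each
end, so there are $4k$ ends, each asymptotic to a flat half--cylinder. Four
copies meet at each corner. With the ends filled in, we therefore have $8$
faces, $4(4+b+k)$ edges and $2(4+b)+4k$ vertices. The Euler characteristic is
$-2b$, so the genus is $1+b$.

Finally, by \eqref{eq:sides} the boundary curves in the faces $x_1=0$ and
$x_1=L$ have length $T$. The $x_1$-extents of the box and of the handle curves
add up to $L+\ell_P+\ell_Q=2$. So eighths with different values of $T$ are not
similar.
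\end{proof}

\noindent{\bf Weierstrass data for $M_k^{\alpha\beta}$:} The height
differential in the $x_1$ direction is $d\zeta$. The function $g^2$ is real on
both edges of the strip, so it extends to an elliptic function with periods
$2L$ and $2iT$. Its zeros and poles are the breaks and their mirror images in
$\xi=0$, of order two on the top edge and of order one on the bottom edge.
Together with $g^2(iT)=-1$, this determines $g^2$.

\begin{remark}\label{rem:family}
As in \cite{RTW}, the family has been obtained by solving the period problem
for each value of a parameter. It also contains real analytic deformations.
By the description of $g^2$, the heights $h_j$ are real analytic in $(T,\ell)$
wherever all arcs have positive length. The solutions therefore form a real
analytic set, and such a set is a countable union of connected analytic
manifolds \cite{BM}. Since $T$ takes uncountably many values, it is
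nonconstant on one of them. That manifold contains an analytic curve of
solutions parametrized by an interval of values of $T$.
\end{remark}

\begin{remark}
The functions $\eta$ and $u$ are two coordinates of the conjugate surface.
Since $u_\xi>0$, they map the interior of $R$ diffeomorphically onto an open
rectangle with sides $T$ and $W=kd$. So the conjugate of our eighth is a graph
of the kind from which \cite{RTW} starts. The lengths called $\beta_2$ and
$\epsilon$ there are our $T$ and $d$.
\end{remark}

\section{The Examples $M_k^{--}$ and $M_k^{++}$}

When the two handles have the same type and $k$ is odd, the surfaces of
\cite{RTW} also retain the vertical straight lines of $M_1$. We obtain these
lines by looking for the fixed point among symmetric parameters.

\begin{theorem}\label{thm:same}
\begin{enumerate}
\item[(1)] For odd $k\ge3$, the surfaces $M_k^{--}$ and $M_k^{++}$ of Theorem
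\ref{thm:main} can be chosen to contain a vertical line that runs into the
middle end of the eighth. The half--turn about this line is a symmetry that
exchanges the two handles.
\item[(2)] The surfaces $M_1^{--}$ and $M_1^{++}$ do not exist.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\iota$ exchange the coordinates $j$ and $k-j$, and also $P$ and $Q$.
It reverses every sign $\sigma_j$, so it preserves $K$. Let $K^\iota$ be the
set of its fixed points in $K$, which is nonempty, compact and convex.

For $\ell\in K^\iota$, the function $\theta$ is odd about the line $\xi=L/2$,
and $\rho$ is even. By \eqref{eq:d}, $x_2$ is odd about this line, so $\iota$
fixes $V^\epsilon(\ell)$. Choose $\ell^\epsilon$ by applying Theorem
\ref{thm:HS} to $K^\iota$. For every $\ell'\in K$ we then have
\[
  V^\epsilon(\ell^\epsilon)\cdot(\ell'-\ell^\epsilon)
  =V^\epsilon(\ell^\epsilon)\cdot
   \Bigl(\frac{\ell'+\iota\ell'}2-\ell^\epsilon\Bigr)\ge0 .
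\]
So the proof of Proposition \ref{prop:period} applies unchanged and gives
$\ell\in K^\iota$. Both $x_1$ and $x_2$ are constant on $\xi=L/2$, so this
segment is mapped to a vertical ray, and Theorem \ref{thm:schwarz} gives the
symmetry. Remark \ref{rem:family} applies within $K^\iota$ as well.

(2) This is the obstruction of \cite{RTW}, expressed as a flux. Consider any
eighth with $k=1$ and two handles of the same type, and let $d=H_+-H_-$. Its
handle curves lie in opposite faces, and the curve $B$ in the floor joins
them.

The function $x_3$ is harmonic on the eighth. Its outward conormal derivative
is $-1$ on $B$ and $0$ on the other boundary curves, and its flux through the
end is $d$. By the divergence theorem, $B$ has length $d$. As $B$ joins two
planes at distance $d$, it is a segment parallel to the $x_2$-axis. The
tangent plane along $B$ is then parallel to the $x_2x_3$-plane, so the
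harmonic function $x_1$ has zero gradient along $B$. Hence $x_1$ is constant.
This is impossible, because the eighth reaches both $x_1=0$ and $x_1=L$.
\end{proof}

\section{Appendix: a proof of Lemma \ref{lem:basic}}

(a) By Section \ref{sec:cand}, $x_2$ is bounded on $R$. It is even about
$\xi=0$ and $\xi=L$, hence $2L$-periodic, and it extends by even reflection
across $F$ if $F$ has positive length. In the variable $e^{i\pi\zeta/L}$ it
thus becomes a bounded harmonic function on an annulus with at most two slits.
Every point of $R$ outside the arcs $I_j$ of positive length corresponds to an
interior point. Except at finitely many points, the boundary values are the
numbers $h_j$ with $\ell_j>0$. By Theorem \ref{thm:max}, the supremum and the
infimum are among these numbers.

By \eqref{eq:d}, the outward normal derivative of $x_2$ on $I_j$ is
$\sigma_j\cosh\rho$. So $x_2$ is not constant, an arc on which the supremum is
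attained has $\sigma_j=1$, and an arc on which the infimum is attained has
$\sigma_j=-1$. The last assertion is the strict part of Theorem
\ref{thm:max}.

\medskip
(b) By \eqref{eq:sides} and \eqref{eq:d}, $u$ is constant on each side, so $W$
is independent of $\eta$. Since $\cos\theta\ge0$, we have
\[
  |\partial_\xi x_2|=|\sinh\rho|\cos\theta\le\cosh\rho\cos\theta
  =\partial_\xi u ,
\]
which bounds the variation. Along an edge covered by arcs $I_j$, the function
$u$ is nondecreasing and is constant on each arc. Hence $W$ is the sum of its
jumps. By \eqref{eq:end}, these have the same size as the jumps of $x_2$.

\medskip
(c) If $\ell^n\to\ell$, the boundary values of $\theta$ converge boundedly and
almost everywhere. By the Poisson formula, the functions $\theta$ converge
locally uniformly in the strip. Then so do $w$, $x_2$ and $u$, and the numbers
$W$ converge.

Near an interior point of a top arc of positive length, the functions $\theta$
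have the same constant boundary value for all large $n$. By reflection they
extend to uniformly bounded harmonic functions on a fixed disk. So the
convergence of $\theta$, $w$ and $x_2$ extends across the arc.

Finally, $x_2$ vanishes at the center of $R$. It varies by at most $W$ along
horizontal segments, and by at most $T$ along a side. Hence $|x_2|\le2W+T$,
and the continuous function $W$ is bounded on the compact set $K$. \qed

\end{document}
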